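# A short proof of local smoothing for the Dirac equation on asymptotically flat spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of the Cacciafesta–de Suzzoni local smoothing theorem for the Dirac equation on small long-range perturbations of Euclidean $\mathbb R^3$, including its Morrey–Campanato form. The metric enters only through pointwise bounds on a first-order operator and one commutator. No curvature appears, and two derivatives of the metric suffice instead of three. An independent appendix treats the companion statement on warped products.

## 1. The theorem

Let $\alpha_1,\alpha_2,\alpha_3,\beta$ be the Dirac matrices. They are Hermitian, anticommute pairwise, and have square $I$. Repeated indices are summed, and $\langle x\rangle=(1+|x|^2)^{1/2}$.

Let $h$ be a Riemannian metric on $\mathbb R^3$, Lipschitz and $C^2$ away from the origin, whose inverse $G=h^{-1}$ satisfies

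$$
|G-I|+\langle x\rangle\big(|\partial G|+|x|\,|\partial^2G|\big)\le\varepsilon\langle x\rangle^{-\sigma}. \tag{1}
$$

In the orthonormal frame $(e_a^j)=G^{1/2}$, the Dirac Hamiltonian with mass $m\in\mathbb R$ is

$$
H_h=-i\alpha_ae_a^j\nabla_j+m\beta,\qquad \nabla_j=\partial_j+\Omega_j,\qquad \Omega_j=\tfrac18\,h(e_a,\nabla^{LC}_je_b)\,[\alpha_a,\alpha_b].
$$

It is symmetric in $L^2_h=L^2(\sqrt{\det h}\,dx)$. The choice of frame is immaterial: a change of frame acts on spinors by a pointwise unitary map that preserves $|u|$, $|\nabla u|$ and $|H_hu|$. See [F] for these standard facts.

**Theorem 1.** *For every $\sigma>0$ there is $\varepsilon>0$ such that (1) implies the following. Let $m\in\mathbb R$, let $\phi(t)>0$ be continuous, and let $u$ solve $i\phi\,\partial_tu=H_hu$ with $u(0)=u_0\in W^{1,2}$. Then, for all $\eta_1,\eta_2>0$,*

$$
\int_0^\infty\Big(\|\langle x\rangle^{-3/2-\eta_1}u\|_{L^2}^2+\|\langle x\rangle^{-1/2-\eta_2}\nabla u\|_{L^2}^2\Big)\frac{dt}{\phi}\le C_{\eta_1,\eta_2}\|H_hu_0\|_{L^2_h}^2. \tag{2}
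$$

*Moreover,*

$$
\sup_{R>0}\int_0^\infty\Big(\frac1{\langle R\rangle^2}\int_{|x|=R}|u|^2+\frac1{\langle R\rangle}\int_{|x|<R}|\nabla u|^2\Big)\frac{dt}{\phi}\le C\|H_hu_0\|_{L^2_h}^2. \tag{3}
$$

*The constants do not depend on $m$ or $\phi$. Both estimates also hold with $\partial u$ in place of $\nabla u$.*

By continuity, the estimates extend to the completion of $W^{1,2}$ in the norm $\|H_h\cdot\|_{L^2_h}$.

### Previous results

Estimate (2) is Theorem 1.1 of Cacciafesta and de Suzzoni [CS], and (3) is the stronger form in their Remark 1.3. They assume in addition that $|x|^2|\partial^3G|\le\varepsilon\langle x\rangle^{-1-\sigma}$. Their Theorem 1.1 is printed with a square on the right side only, which homogeneity shows to be a misprint.

Their proof, modelled on [BDF] and [CDL], squares the equation by the Lichnerowicz formula and derives a covariant virial identity. It then expands the variable-coefficient bi-Laplacian of a piecewise-defined weight, estimates the gradient of the scalar curvature, and closes with five weighted inequalities from [CDL]. I know of no other proof. The sequel [CSM] uses the theorem as an input.

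Two recent papers are close to it but do not contain it.

- Cossetti, Fanelli and Pizzichillo [CFP] prove smoothing for the flat Dirac operator plus a matrix potential, squaring only the free operator. Their perturbations have order zero.
- Cho [Cho] treats time-dependent metrics by pseudodifferential diagonalization. His estimate requires positive mass, decay exponent $\sigma>2$ and many derivatives, and its weight decays faster than $\langle x\rangle^{-3/2}$ on derivatives too.

### What is new

The contribution is the proof. Write the Hamiltonian as $H=D+m\beta$, and let $A$ be a scalar Euclidean Morawetz multiplier. Then

$$
\frac{d}{dt}\operatorname{Im}(Hu,Au)=\operatorname{Re}(Du,[D,A]u).
$$

The mass has disappeared, and both $D$ and $[D,A]$ have order one. So the right side can be compared with its flat value **pointwise, before it is integrated by parts**. The only explicit computation left is the classical one for the flat Laplacian.

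This removes the Lichnerowicz formula, the covariant Hessian, the curved bi-Laplacian and the third derivatives of $h$. The only analytic results quoted are Hardy's inequality and the Kato–Rellich theorem.

The other ingredients are known. The functional is Morawetz's [Mo], as used in [BDF, CS]. The observable of [CFP] has the same form with the free Hamiltonian in place of $H$; for a metric perturbation that choice would in general give a third-order commutator. The smooth weight below is standard [T, Chapter 2]. Taking a supremum over scales and absorbing small errors is familiar from scalar equations [PV, Al, MS, MMT].

The second theorem of [CS], on warped products, is not correct as stated. The appendix proves its conic case by the same argument and shows that its other two cases fail.

## 2. A Euclidean estimate

We work in $L^2(\mathbb R^3,dx;\mathbb C^4)$, with inner product $(\cdot,\cdot)$ antilinear in the first slot. Let $D_0=-i\alpha_j\partial_j$, so that $D_0^2=-\Delta$. Put

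$$
|u|_*^2=|\partial u|^2+\langle x\rangle^{-2}|u|^2,\qquad E_R(u)=\int_{|x|<R}\Big(\frac{|\partial u|^2}{R}+\frac{|u|^2}{R^3}\Big)dx.
$$

Splitting $\mathbb R^3$ into the unit ball and the shells $2^{k-1}\le|x|<2^k$ gives, for $\delta>0$,

$$
\int\langle x\rangle^{-1-\delta}|u|_*^2\,dx\le2^{3+\delta}\sum_{k\ge0}2^{-k\delta}E_{2^k}(u). \tag{4}
$$

**Theorem 2.** *Let $V=c^j(x)\partial_j+b(x)$ have matrix coefficients, be symmetric on $C_c^\infty$, and anticommute with $\beta$. Assume, with derivatives taken in the sense of distributions, that*

$$
|c|+|x\cdot\partial c|+\langle x\rangle\big(|b|+|x\cdot\partial b|\big)\le\varepsilon\langle x\rangle^{-\sigma},\qquad\sigma>0. \tag{5}
$$

*Let $D=D_0+V$ and $H=D+m\beta$. If $\varepsilon$ is small enough, depending only on $\sigma$, then $H$ is self-adjoint on $W^{1,2}$ and*

$$
\sup_{R\ge1}\int_0^\infty E_R(e^{-itH}u_0)\,dt\le C\|Hu_0\|^2\qquad(u_0\in W^{1,2}),
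$$

*with an absolute constant $C$.*

**Proof.** All implicit constants below are absolute.

**Step 1: pointwise bounds.** By (5),

$$
|Vu|\lesssim\varepsilon\langle x\rangle^{-\sigma}|u|_*. \tag{6}
$$

Hardy's inequality $\|u/|x|\|\le2\|\partial u\|$ gives $\int|u|_*^2\le5\|D_0u\|^2$. Hence $\|Vu\|\le\frac12\|D_0u\|$ for small $\varepsilon$. By the Kato–Rellich theorem, $D$ and $H$ are self-adjoint on $W^{1,2}$. Since $D$ anticommutes with $\beta$, we have $H^2=D^2+m^2$, and so

$$
\int|u|_*^2\le5\|D_0u\|^2\le20\|Du\|^2\le20\|Hu\|^2. \tag{7}
$$

Fix $R\ge1$ and set

$$
\psi=(R^2+|x|^2)^{1/2},\qquad A=\partial\psi\cdot\partial+\tfrac12\Delta\psi.
$$

The operator $A$ is skew-symmetric, so $\operatorname{Re}(v,Av)=0$ for all $v\in W^{1,2}$. Since $\partial\psi=x/\psi$, for any matrix function $f$ we have

$$
[\partial_j,A]=(\partial_j\partial_k\psi)\partial_k+\tfrac12\partial_j\Delta\psi,\qquad[f,A]=-\psi^{-1}\,x\cdot\partial f.
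$$

Also $\psi\ge\langle x\rangle$, and $|\partial^k\psi|\lesssim\langle x\rangle^{1-k}$ for $k=1,2,3$. Writing $[V,A]=c^j[\partial_j,A]+[c^j,A]\partial_j+[b,A]$ and using (5), we get

$$
|Au|\lesssim|u|_*,\qquad|[D_0,A]u|\lesssim\langle x\rangle^{-1}|u|_*,\qquad|[V,A]u|\lesssim\varepsilon\langle x\rangle^{-1-\sigma}|u|_*. \tag{8}
$$

**Step 2: the virial identity.** The identity $(v,[D,A]w)=(Dv,Aw)+(Av,Dw)$ holds for test functions, and hence for $v,w\in W^{1,2}$.

Let $u=e^{-itH}u_0$, first with $u_0\in\operatorname{Dom}H^2$. Then $u$, $Hu$ and $Du$ lie in $W^{1,2}$. Applying $\operatorname{Re}(v,Av)=0$ to each of these three functions gives

$$
\begin{aligned}
\frac d{dt}\operatorname{Im}(Hu,Au)&=\operatorname{Re}(H^2u,Au)-\operatorname{Re}(Hu,AHu)\\
&=\operatorname{Re}(D^2u,Au)=\operatorname{Re}(Du,[D,A]u).
\end{aligned}
$$

By (7) and (8), $|(Hu,Au)|\lesssim\|Hu\|^2=\|Hu_0\|^2$. Therefore, for every $T>0$,

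$$
\int_0^T\operatorname{Re}(Du,[D,A]u)\,dt\lesssim\|Hu_0\|^2. \tag{9}
$$

Both sides are continuous in the graph norm of $H$, so (9) holds for all $u_0\in W^{1,2}$.

**Step 3: the flat term.** For a test function $u$,

$$
\begin{aligned}
\operatorname{Re}(D_0u,[D_0,A]u)&=\operatorname{Re}(-\Delta u,Au)=\operatorname{Re}(\partial_ju,[\partial_j,A]u)\\
&=\int\Big(\partial_j\partial_k\psi\;\overline{\partial_ju}\cdot\partial_ku-\tfrac14\Delta^2\psi\,|u|^2\Big).
\end{aligned}
$$

The Hessian of $\psi$ is $\psi^{-1}I-\psi^{-3}x\otimes x\ge R^2\psi^{-3}I$. The formula $\Delta\psi^p=p(p+1)\psi^{p-2}-p(p-2)R^2\psi^{p-4}$ gives

$$
\Delta\psi=2\psi^{-1}+R^2\psi^{-3},\qquad-\Delta^2\psi=15R^4\psi^{-7}.
$$

Both terms of the integrand are therefore nonnegative. Since $\psi\le\sqrt2R$ on $|x|<R$,

$$
\operatorname{Re}(D_0u,[D_0,A]u)\ge\tfrac14E_R(u). \tag{10}
$$

This extends to $W^{1,2}$ by density.

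**Step 4: absorption.** We have

$$
(Du,[D,A]u)-(D_0u,[D_0,A]u)=(Vu,[D_0,A]u)+(Du,[V,A]u).
$$

By (6) and (8), the right side has modulus $\lesssim\varepsilon\int\langle x\rangle^{-1-\sigma}|u|_*^2$.

Let $N_T=\sup_{R\ge1}\int_0^TE_R(u(t))\,dt$. It is finite because $E_R(u)\le\|u\|_{W^{1,2}}^2$. Combining (9), (10) and (4) gives

$$
N_T\le C\|Hu_0\|^2+C_\sigma\varepsilon N_T.
$$

Take $\varepsilon\le1/(2C_\sigma)$ and let $T\to\infty$. ∎

## 3. Proof of Theorem 1

The substitution $s=\int_0^t\phi^{-1}$ reduces the theorem to the case $\phi=1$.

Put $w=(\det h)^{1/4}$. The map $u\mapsto v=wu$ is unitary from $L^2_h$ to $L^2(dx)$, and $wH_hw^{-1}=D_0+V+m\beta$, where $V$ has coefficients

$$
c^j=-i\alpha_a(e_a^j-\delta_a^j),\qquad b=-i\alpha_ae_a^j(\Omega_j-\partial_j\log w).
$$

The operator $V$ is symmetric. It anticommutes with $\beta$, because $\Omega_j$ commutes with $\beta$.

The coefficient $c$ is a smooth function of $G$ that vanishes at $G=I$. Each of $\Omega$, $\partial\log w$ and $b$ is linear in $\partial G$, with coefficients that are smooth functions of $G$. Thus

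$$
|c|\lesssim|G-I|,\qquad|\partial c|+|b|\lesssim|\partial G|,\qquad|\partial b|\lesssim|\partial^2G|+|\partial G|^2.
$$

So (1) implies (5) with $C\varepsilon$ in place of $\varepsilon$, and Theorem 2 gives

$$
\sup_{R\ge1}\int_0^\infty E_R(v)\,dt\lesssim\|H_hu_0\|_{L^2_h}^2. \tag{11}
$$

We also have

$$
|u|\lesssim|v|,\qquad|\partial u|+|\nabla u|\lesssim|\partial v|+\langle x\rangle^{-1-\sigma}|v|.
$$

Now (2) follows from (11) and (4) with $\delta=2\min(\eta_1,\eta_2)$.

For the volume term in (3) it suffices to consider $R\ge1$. In that case

$$
\frac1R\int_{|x|<R}\big(|\partial u|^2+|\nabla u|^2\big)\lesssim E_R(v)+\int\langle x\rangle^{-3-\sigma}|v|^2,
$$

and (11) and (4) apply again.

For the surface term, apply the divergence theorem to $x|v|^2$ on the ball $|x|<R$. When $R<1$, apply it also to $|v|^2x/|x|$ on the shell $R<|x|<1$. This gives

$$
\frac1{R^2}\int_{|x|=R}|v|^2=\frac1{R^3}\int_{|x|<R}\big(3|v|^2+x\cdot\partial|v|^2\big)\le4E_R(v),
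$$

$$
\int_{|x|=R}|v|^2\le\int_{|x|=1}|v|^2+2\int_{|x|<1}|v||\partial v|\le5E_1(v)\qquad(R<1).
$$

Together with (11), these bounds prove (3). ∎

## Appendix. Warped products

Nothing above depends on this appendix. We take $\phi=1$ throughout.

Let $h=dr^2+\rho(r)^2\kappa$, where $(\Sigma,\kappa)$ is a smooth closed spin surface with scalar curvature $S>0$. Theorem 1.2 of [CS] asserts analogues of (2) in three cases:

- **(a)** $\rho=r$, $S\ge2$ and $m>0$, with $r$ in place of $|x|$;
- **(b)** $\rho=e^{r/4}$ and $m^2>3/32$, with positive continuous weights of exponential type;
- **(c)** $\rho=r^{n/2}$, $2-\sqrt2<n\le4/3$ and $S$ large, with the weights of (a).

That paper assumes completeness throughout and specifies no boundary condition. In (b) we therefore take $r\in\mathbb R$, the only complete choice, for which $H$ is essentially self-adjoint [Che]. In (a) and (c) we have $r>0$, and we consider self-adjoint extensions from $C_c^\infty$.

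**Proposition 3.**

*(a) On the cone, $H$ is essentially self-adjoint and (2) holds for all $u_0\in\operatorname{Dom}H$ and all $m$, including $m=0$.*

*(b) For every $m\ne0$, there is no bound $\int_0^\infty\|u\|_{L^2(1<r<2)}^2dt\le C\|Hu_0\|^2$.*

*(c) For every $m$ and every self-adjoint extension $H$, there is no bound $\int_0^\infty\|\nabla u\|_{L^2(r<1)}^2dt\le C\|Hu_0\|^2$ on $\operatorname{Dom}H$.*

We use the standard separation of variables [Bä, Lemma 1; Chou]. Identify spinors by radial parallel transport. In the variable $v=\rho u\in L^2(dr\,d\mathrm{vol}_\kappa)$,

$$
H=D+m\beta,\qquad D=-i\alpha(\partial_r+K/\rho). \tag{12}
$$

Here $\alpha$ is the radial Dirac matrix. The operator $K$ is self-adjoint and elliptic on $\Sigma$, with $K\alpha=-\alpha K$ and $K\beta=\beta K$. Its square consists of two copies of the squared Dirac operator of $\Sigma$, so Friedrich's inequality [F] gives $K^2\ge\frac12\min S$.

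**Proof of (a).** The Dirac operator on a cone is essentially self-adjoint when $|K|\ge\frac12$ [Chou], and here $|K|\ge1$. In the variable $u$, (12) gives

$$
D^2=-\partial_r^2-\tfrac2r\partial_r+r^{-2}\Lambda,\qquad\Lambda=K^2+K.
$$

Compare this with the Lichnerowicz formula $D^2=\nabla^*\nabla+(S-2)/(4r^2)$. For test spinors, on each slice,

$$
r^{-2}\int_\Sigma\bar u\cdot\Lambda u\ge\int_\Sigma|\nabla^{\rm tan}u|^2.
$$

Together with the radial Hardy inequality and (12), this gives $\|\nabla u\|+\|u/r\|+\|Ku/r\|\lesssim\|Du\|$.

Take $\psi=(R^2+r^2)^{1/2}$ and $A=\psi'\partial_r+\frac12\Delta\psi$ as before. In the variable $v$,

$$
A=\psi'\partial_r+\tfrac12\psi'',\qquad[D,A]=-i\alpha\big(\psi''\partial_r+\tfrac12\psi'''+\psi'K/r^2\big).
$$

Both operators are $D$-bounded, and $\|Au\|\lesssim\|Hu\|$ uniformly in $R\ge1$. So Step 2 applies with $\operatorname{Dom}D$ in place of $W^{1,2}$. Step 3 becomes

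$$
\operatorname{Re}(Du,[D,A]u)=\int\Big(\psi''|\partial_ru|^2+\frac{\psi'}{r^3}\,\bar u\cdot\Lambda u-\tfrac14\Delta^2\psi\,|u|^2\Big)d\mathrm{vol}_h\ge\tfrac14E_R(u),
$$

because $\psi'/r\ge\psi''=R^2\psi^{-3}$. Here $E_R$ is defined using $\nabla$ and $d\mathrm{vol}_h$. There is no error term, and (4) finishes the proof. ∎

**Proof of (b).** The obstruction is a threshold resonance. We work in the variable $v$. Choose $\theta\ne0$ with $K\theta=-\mu\theta$, $\mu>0$, and $m\beta\theta=\lambda\theta$, where $\lambda=\pm m$.

The function $z=\exp(-4\mu e^{-r/4})$ is bounded, $z'$ decays exponentially at both ends, and $D(z\theta)=0$. Take $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ on $[-2,2]$, and put $f=\chi(r/L)z\theta$ for $L\ge1$. Then

$$
Df=-iL^{-1}\chi'(r/L)\,z\,\alpha\theta,\qquad D^2f=-\big(L^{-2}\chi''(r/L)z+2L^{-1}\chi'(r/L)z'\big)\theta.
$$

Set $v_0=f+Df/(2\lambda)$. Since $m\beta Df=-\lambda Df$, we have $(H-\lambda)v_0=D^2f/(2\lambda)$, whose norm is $O(L^{-3/2})$. Hence

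$$
\|Hv_0\|^2=O(L),\qquad\|e^{-itH}v_0-e^{-it\lambda}v_0\|\le CtL^{-3/2}.
$$

On $1<r<2$ we have $v_0=z\theta$, independently of $L$. So the norm of the solution on that region stays bounded below for $0\le t\le cL^{3/2}$. The proposed bound would give $L^{3/2}\lesssim L$, which is false for large $L$. ∎

Restricting these solutions to $r>0$ also gives counterexamples on the half-line when no boundary condition is imposed. The discrepancy with [CS] arises in the proof of their Proposition 3.2, where two covariant derivatives are interchanged and a curvature term is lost. That term is a small error under (1), but not in case (b).

**Proof of (c).** Suppose the bound holds. Every $f\in\operatorname{Dom}H^2$ has the form

$$
f=(1+iH)^{-1}u_0=\int_0^\infty e^{-t}e^{-itH}u_0\,dt,\qquad u_0\in\operatorname{Dom}H.
$$

By Cauchy–Schwarz in $t$, $\partial_rf\in L^2_h(r<1)$. By Cauchy–Schwarz in $r$,

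$$
\|f(r)\|_{L^2(\Sigma,\kappa)}\le C_f\Big(1+\int_r^1\rho^{-2}\Big)^{1/2}.
$$

Thus $\rho f\to0$ in $L^2(\Sigma,\kappa)$ as $r\to0$.

Choose $\theta\ne0$ with $K\theta=\mu\theta$, $\mu\ne0$, so that $\theta\perp\alpha\theta$. Since $n<2$, the function $g(r)=\mu\int_0^r\rho^{-1}$ is finite. With $\chi$ as above, put

$$
y=\rho^{-1}\chi(r)\big(e^{-g}\theta+e^{g}\alpha\theta\big).
$$

By (12), $Dy$ vanishes near $r=0$, and $y,Dy\in L^2_h$. Green's formula reads

$$
(Df,y)-(f,Dy)=-i\lim_{r\to0}(\rho f,\alpha\rho y)_{L^2(\Sigma,\kappa)}.
$$

The limit vanishes for every $f\in\operatorname{Dom}H^2$, which is a core for $H$. Hence $y\in\operatorname{Dom}H^*=\operatorname{Dom}H$. But for $f=y$ the limit equals $\|\theta+\alpha\theta\|^2\ne0$, contradicting the symmetry of $H$. ∎
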